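\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[A shorter $2$-descent]{A shorter $2$-descent for a Bloch--Kato Selmer group
and rational points on $y^2-y=x^5-x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dogra determined the rational points of $y^2-y=x^5-x$ by bounding the rank of a
Bloch--Kato Selmer group and then carrying out a Chabauty--Coleman--Kim computation.
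We deduce the rank bound from a ramification estimate and one explicit algebraic
number. This removes the nonabelian descent, the integral mixed extensions and the
machine computation of units and local conditions. A class number and the concluding
numerical computations are quoted unchanged. We also give a short proof of Dogra's
formula for the nonabelian $(x-T)$ map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chabauty--Coleman method can find the rational points of a curve when the
Mordell--Weil rank of its Jacobian is smaller than the genus. Kim's nonabelian
extension \cite{Kim} allows larger ranks, but it needs upper bounds for Bloch--Kato
Selmer groups, and few of these are known. A test case is the genus two curve
\[
X:\ y^2-y=x^5-x,
\]
whose Jacobian $J$ has rank three. Its integral points were found by Bugeaud, Mignotte,
Siksek, Stoll and Tengely \cite{BMSST}, and its rational points by Dogra \cite{DI}.

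\begin{theorem}[Dogra]\label{thm:points}
The set $X(\Q)$ consists of $\infty$, the six points with $x\in\{0,\pm1\}$ and
$y\in\{0,1\}$, and
\begin{gather*}
(2,-5),\ (2,6),\ (3,-15),\ (3,16),\ (30,-4929),\ (30,4930),\\
(\tfrac14,\tfrac{15}{32}),\ (\tfrac14,\tfrac{17}{32}),\
(-\tfrac{15}{16},-\tfrac{185}{1024}),\ (-\tfrac{15}{16},\tfrac{1209}{1024}).
\end{gather*}
\end{theorem}

The theory developed in \cite{DI} enters the proof through the inequality
\begin{equation}\label{eq:bound}
\dim H^1_f(\Q,\wedge^2V_2J)\le 2 .
\end{equation}
The main purpose of this paper is to give a simpler proof of \eqref{eq:bound}.

The difficulty is to recognise the crystalline condition at $2$ after reducing modulo
$2$. In \cite{DI} this is done by constructing crystalline classes. A nonabelian
$(x-T)$ map attaches classes to $2$-adic points. Integral mixed extensions and the
Ceresa class are used to show that these have crystalline lifts, under a hypothesis
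which is checked by computer. A computer search then finds a basis of the local
condition, which is compared with a computed basis of the units of a field $L$ of
degree ten.

For an upper bound it is enough to know that something is \emph{not} crystalline. We
show that the reduction of a crystalline class cannot be very ramified
(Proposition~\ref{prop:local}), and we write down one element of $L$ which is too
ramified (Lemma~\ref{lem:gamma}). A dimension count gives \eqref{eq:bound}. The
ramification estimate rests on two general theorems, the existence of Breuil--Kisin
modules with their Galois action and the field of norms. The calculation in $L$ comes
down to two $4\times4$ determinants.

Our proof of Theorem~\ref{thm:points} still uses three machine computations on which
\cite{DI} also relies. They are the class number of $L$, the $2$-adic zeros of a
Coleman function, and the Mordell--Weil sieve of \cite{BMSST}. They are stated in
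\S\ref{ss:comp}, and we have neither repeated nor simplified them. Only the first is
used for \eqref{eq:bound}.

\subsection{Nonabelian $2$-descent on hyperelliptic curves}
The $(x-T)$ formula is no longer needed for Theorem~\ref{thm:points}. It is, however,
the other main result of \cite{DI}, and we give a short and complete proof of it too.

Let $K$ be a field of characteristic not $2$. For the moment let $X$ be any curve
$y^2=f(x)$ with $f\in K[x]$ separable of degree $2g+1$. Write $R$ for the set of roots
of $f$, and $R^{(2)}$ for the set of two-element subsets of $R$. Let $K_f$ and
$K_f^{(2)}$ be the \'etale algebras of Galois equivariant $K^{\sep}$-valued functions
on $R$ and on $R^{(2)}$. Define $\Nm:K_f^{(2)}\to K_f$ by
$\Nm(m)_\alpha=\prod_{\beta\ne\alpha}m_{\alpha\beta}$.

Fix a non-Weierstrass point $b\in X(K)$ and put $c_\alpha=x(b)-\alpha$. Let $\Gamma$
be the largest quotient of the geometric fundamental group of $(X-\{\infty\},b)$ which
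has exponent $4$ and whose commutators are central of order at most $2$. It is an
extension of $J[4]$ by its commutator subgroup $\wedge^2J[2]$. The torsor of paths from
$b$ to a rational point $z\neq\infty$ gives a class $\kappa_\Gamma(z)\in H^1(K,\Gamma)$.
We write $\kappa_4(z)$ for its image in $H^1(K,J[4])$.

\begin{theorem}[Dogra]\label{thm:descent}
\begin{enumerate}
\item Kummer theory gives an isomorphism
\[
H^1(K,\wedge^2J[2])\simeq
\Ker\bigl(\Nm:K_f^{(2),\times}\otimes\F_2\to K_f^\times\otimes\F_2\bigr).
\]
\item Let $z\in X(K)$ be a non-Weierstrass point with $\kappa_4(z)=0$. Then there is
$u\in K_f$ with $u_\alpha^2=(x(z)-\alpha)/c_\alpha$ such that
\begin{equation}\label{eq:m}
m_{\alpha\beta}(u)=2\left(1+\frac{c_\alpha u_\alpha-c_\beta u_\beta}{\beta-\alpha}\right)
\end{equation}
lies in this kernel and is a lift of $\kappa_\Gamma(z)$.
\end{enumerate}
\end{theorem}

Two points are left implicit in \cite{DI}. The square root $u$ has to be chosen
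correctly (see Remark~\ref{rem:sign}). Also, a component of \eqref{eq:m} can vanish
when $x(z)=x(b)$, and it must then be read as $-c_\alpha c_\beta$.

The proof of (2) in \cite{DI} builds the $\Gamma$-cover from a series of Weil
restrictions. We observe that its function field is generated by the elements
$(\sqrt{x-\alpha}+\sqrt{x-\beta})^{1/2}$, and we compute the Galois group directly.

\subsection{Relation to earlier work}
The plan of bounding the Selmer rank inside $L^\times\otimes\F_2$ is Dogra's. So are
the short arguments of Sections~\ref{sec:wedge} and~\ref{sec:away}, which we include
for completeness. The sequel \cite{DII} uses obstructions to lifting in place of the
crystalline condition. Berry \cite{Berry} treats the crystalline condition for curves
which are ordinary at $2$, whereas the curve of Theorem~\ref{thm:points} is
supersingular there. Reductions of crystalline classes for tensor products of Tate
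modules were studied, for larger primes, by Gazaki \cite{Gazaki}.

The idea of bounding ramification by means of Breuil--Kisin modules is taken from
Caruso and Liu \cite{CL}, and \v{C}oupek \cite{Coupek} combined it with the Galois
condition used below. The manipulation in Lemma~\ref{lem:integral} is modelled on the
work of Gee, Liu and Savitt \cite{GLS} and Bartlett \cite{Bartlett} on Hodge--Tate
weights in $[0,p]$. For general results relating $H^1_f$ to extensions of
Breuil--Kisin modules, see \cite{CGM} and \cite{Min}. The nested square roots in
Section~\ref{sec:xT} are the classical construction of dihedral extensions, as used by
R\'edei. Related constructions on hyperelliptic curves appear in \cite{Zarhin} and
\cite{BCG}.

\subsection{Notation}
We write $G_K=\Gal(K^{\sep}|K)$. If $K$ is a local field, $G_K^t$ denotes the
ramification filtration in the upper numbering. The \emph{break} of a ramified
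quadratic character is the largest $t$ for which it is nontrivial on $G_K^t$.

\section{Cohomology of $\wedge^2J[2]$}\label{sec:wedge}

As usual \cite{Schaefer}, we identify $J[2]$ with the kernel of
$\deg:\F_2[R]\to\F_2$. We identify $\wedge^2\F_2[R]$ with $\F_2[R^{(2)}]$ by sending
$[\alpha]\wedge[\beta]$ to $[\{\alpha,\beta\}]$.

\begin{proof}[Proof of Theorem~\ref{thm:descent}(1)]
Let $\Sigma=\sum_{\alpha}[\alpha]$. As $\#R$ is odd, $\F_2[R]=J[2]\oplus\F_2\Sigma$,
and so
\[
\F_2[R^{(2)}]=\wedge^2J[2]\oplus(J[2]\wedge\Sigma).
\]
The map $\partial:a\wedge a'\mapsto\deg(a')a+\deg(a)a'$ kills the first summand. It
sends the second isomorphically onto the direct summand $J[2]$ of $\F_2[R]$. Hence
$H^1(K,\wedge^2J[2])$ is the kernel of $\partial$ on $H^1(K,\F_2[R^{(2)}])$.

Now $\F_2[R^{(2)}]$ and $\F_2[R]$ are the $2$-torsion subgroups of the groups of
$K^{\sep,\times}$-valued functions on $R^{(2)}$ and $R$, and $\partial$ is the
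restriction of $\Nm$. The result follows from Hilbert's Theorem 90 and the naturality
of the Kummer sequence.
\end{proof}

\section{The nonabelian $(x-T)$ map via nested square roots}\label{sec:xT}

\subsection{The $\Gamma$-cover}
Put $k=K^{\sep}$, and embed $k(X)$ in $k(\!(x-x(b))\!)$ by expanding at $b$. In this
field let $u_\alpha$ be the square root of $(x-\alpha)/c_\alpha$ with constant term
$1$. Let $w_{\alpha\beta}$ be the square root of $m_{\alpha\beta}(u)$ with constant
term $2$. Then $\prod_\alpha u_\alpha=y/y(b)$. Set
\[
\Omega_1=k(x)(u_\alpha:\alpha\in R),\qquad
\Omega=\Omega_1(w_{\alpha\beta}:\{\alpha,\beta\}\in R^{(2)}).
\]
The group $\Gal(\Omega_1|k(x))$ is $\F_2[R]$, acting by sign changes on the
$u_\alpha$. The subgroup fixing $y$ is $J[2]$, and $\Omega_1$ is the function field of
the usual \'etale $J[2]$-cover of $X$. In the same way,
$\Phi=\Gal(\Omega|\Omega_1)$ embeds in $\F_2[R^{(2)}]$ through its sign changes on the
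$w_{\alpha\beta}$.

\begin{lemma}\label{lem:cover}
The field $\Omega$ is the function field of the $\Gamma$-cover of $X-\{\infty\}$. We
have $\Phi=\F_2[R^{(2)}]$, and the inclusion of $[\Gamma,\Gamma]=\wedge^2J[2]$ in
$\Phi$ is the one in Section~\ref{sec:wedge}.
\end{lemma}

\begin{proof}
Fix a pair $\{\alpha,\beta\}$. Since
$c_\alpha u_\alpha^2-c_\beta u_\beta^2=\beta-\alpha=c_\alpha-c_\beta$, the functions
\[
t=\frac{\sqrt{c_\alpha}\,u_\alpha+\sqrt{c_\beta}\,u_\beta}{\sqrt{c_\alpha}+\sqrt{c_\beta}},
\qquad
t^{-1}=\frac{\sqrt{c_\alpha}\,u_\alpha-\sqrt{c_\beta}\,u_\beta}{\sqrt{c_\alpha}-\sqrt{c_\beta}}
\]
are indeed inverse to each other. Adding them gives
\begin{equation}\label{eq:t}
m_{\alpha\beta}(u)=2+t+t^{-1}=(1+t)^2/t .
\end{equation}
So adjoining $w_{\alpha\beta}$ is the same as adjoining the square root
$s=(1+t)/w_{\alpha\beta}$ of $t$. The function $t$ has no zeros or poles above
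$X-\{\infty\}$, so $\Omega$ is unramified there.

Let $\sigma$ be an embedding of $\Omega$ over $k(X)$ into a separable closure, acting
on $\Omega_1$ by $\epsilon\in J[2]$. Then $\sigma(t)$ is $t$, a constant multiple of
$t^{-1}$, or $-t$, according as none, one or both of $u_\alpha,u_\beta$ change sign.
Accordingly $\sigma(s)$ is $\pm s$, $\lambda/s$ with $\lambda\in k^\times$, or
$\pm\sqrt{-1}\,s$. Thus $\Omega|k(X)$ is Galois, $\Phi$ is central, and
\begin{equation}\label{eq:square}
\sigma^2=(\epsilon_\alpha\epsilon_\beta)_{\{\alpha,\beta\}}\in\Phi .
\end{equation}
Taking $\epsilon=[\alpha]+[\beta]$ shows that $\Phi$ contains each basis vector of
$\F_2[R^{(2)}]$.

The group $\Gal(\Omega|k(X))$ therefore has exponent $4$ and central commutators of
order at most $2$, so it is a quotient of $\Gamma$. Its order is
$2^{2g}2^{\binom{2g+1}{2}}=4^{2g}2^{\binom{2g}{2}}$, so it equals $\Gamma$. Finally,
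if $\sigma'$ lies over $\epsilon'$, then by \eqref{eq:square} the commutator
$(\sigma\sigma')^2\sigma^{-2}(\sigma')^{-2}$ has components
$\epsilon_\alpha\epsilon'_\beta+\epsilon_\beta\epsilon'_\alpha$. That is, it equals
$\epsilon\wedge\epsilon'$.
\end{proof}

\subsection{The class of a fibre}

\begin{proof}[Proof of Theorem~\ref{thm:descent}(2)]
Let $G_K$ act on $\Omega$ through the coefficients of Laurent series. This is the
action defined by the base point $b$, and it descends the $\Gamma$-cover to a cover $Z$
over $K$ whose fibre at $z$ is the torsor $\kappa_\Gamma(z)$. By our choice of constant
terms, $G_K$ permutes the $u_\alpha$ and the $w_{\alpha\beta}$ as it permutes their
indices. In particular $\Phi=\F_2[R^{(2)}]$ as Galois modules.

For $\tilde z\in Z(k)$ above $z$, let $\xi(\rho)\in\Gamma$ be the element carrying
$\tilde z$ to $\rho(\tilde z)$. The cocycle $\xi$ represents $\kappa_\Gamma(z)$. It
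takes values in $\Phi$ exactly when $u=(u_\alpha(\tilde z))_\alpha$ is Galois
equivariant, that is, when $u\in K_f$. In that case, for $p\in R^{(2)}$,
\[
(-1)^{\xi(\rho)_p}=\frac{w_p(\rho\tilde z)}{w_p(\tilde z)}
=\frac{\rho\bigl(w_{\rho^{-1}p}(\tilde z)\bigr)}{w_p(\tilde z)} .
\]
So $\xi$ is the Kummer cocycle of $m(u)$. If $\kappa_4(z)=0$, we can choose $\tilde z$
so that $\xi$ takes values in $\wedge^2J[2]\subset\Phi$, and the assertion follows.

It remains to treat the pairs with $w_{\alpha\beta}(\tilde z)=0$. By \eqref{eq:t}
these have $t(\tilde z)=-1$, so that $u_\alpha(\tilde z)=u_\beta(\tilde z)=-1$. We have
the identity of functions
\begin{equation}\label{eq:minus}
m_{\alpha\beta}(u)\,m_{\alpha\beta}(-u)=-(t-t^{-1})^2
=-4c_\alpha c_\beta\Bigl(\frac{u_\beta-u_\alpha}{\beta-\alpha}\Bigr)^2 .
\end{equation}
For these pairs we replace $w_{\alpha\beta}$ by
$w_{\alpha\beta}(\beta-\alpha)/(u_\beta-u_\alpha)$. This function transforms in the
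same way under $\Phi$ and $G_K$, and its square takes the value $-c_\alpha c_\beta$ at
$\tilde z$.
\end{proof}

\begin{remark}\label{rem:sign}
The square roots $u\in K_f$ which come from points $\tilde z$ are those with
$\prod_\alpha u_\alpha=y(z)/y(b)$. The proof shows that any such $u$ may be used in
Theorem~\ref{thm:descent}(2), provided $\Nm(m(u))$ is a square. If $J[2](K)=0$ there is
only one. By \eqref{eq:minus}, changing $u$ to $-u$ multiplies the class by
$-c_\alpha c_\beta$.
\end{remark}

\section{Local conditions away from $2$}\label{sec:away}

From now on $X$ is the curve of Theorem~\ref{thm:points}, so that
\[
(y-\tfrac12)^2=f(x)=x^5-x+\tfrac14 .
\]
The discriminant of $f$ is $-139\cdot449/2^8$, and $X$ has good reduction away from
$139$ and $449$. Put $T=T_2J$ and $L=\Q_f^{(2)}$.

Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside
$S=\{2,139,449,\infty\}$. Let $H\subset H^1(G_S,\wedge^2T)$ be the preimage of
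$H^1_f(\Q,\wedge^2V_2J)$. This is a saturated submodule of a finitely generated
$\Z_2$-module. Hence $\overline H=H/2H$ injects into $H^1(\Q,\wedge^2J[2])$, and by
Theorem~\ref{thm:descent}(1) into $L^\times\otimes\F_2$.

\begin{lemma}\label{lem:away}
The elements of $\overline H$ have even valuation at every odd prime of $L$.
\end{lemma}

\begin{proof}
It suffices to show that the classes in $H$ vanish on the inertia groups $I_\ell$ for
$\ell=139,449$. Their restrictions are torsion by the definition of $H^1_f$, so we
show that $H^1(I_\ell,\wedge^2T)$ is torsion-free.

As $\ell$ divides the discriminant exactly once, the Weierstrass model is regular and
its special fibre has a single node. By the Picard--Lefschetz formula
\cite[Exp.~IX]{SGA7}, $I_\ell$ acts through its quotient $\Z_2(1)$. In a suitable basis
$t_1,\dots,t_4$ of $T$, a generator $\sigma$ sends $t_2$ to $t_1+t_2$ and fixes the
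other $t_i$. Then $(\sigma-1)\wedge^2T$ is spanned by $t_1\wedge t_3$ and
$t_1\wedge t_4$. So $H^1(I_\ell,\wedge^2T)\simeq\wedge^2T/(\sigma-1)\wedge^2T$ is
torsion-free.
\end{proof}

\section{Local conditions at $2$}\label{sec:two}

Let $E$ be the splitting field of $f$ over $\Q_2$, with maximal ideal $\fm$, and scale
the valuation so that $v(2)=5$. By the Newton polygon, every root $\alpha$ has
$v(\alpha)=-2$. Moreover
\[
\alpha^{-5}f(\alpha x)=x^5-1-\alpha^{-4}(x-1)\equiv x^5-1 \pmod{\fm}.
\]
Hence $E=\Q_2(\alpha,\zeta_5)$ has ramification index $5$, and ratios of distinct
roots reduce to primitive fifth roots of unity. Inertia acts on $R$ through a
$5$-cycle. Since $2$ has order four modulo $5$, the group $G=G_{\Q_2}$ acts
$2$-transitively on $R$. In particular $L$ is a field with a single prime above $2$.
Define
\[
D=2^{\Z}\,(1+\fm^2)\,E^{\times2}\subset E^\times .
\]

\begin{proposition}\label{prop:local}
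Let $\xi\in H^1(\Q_2,\wedge^2J[2])\subset(L\otimes\Q_2)^\times\otimes\F_2$ be the
reduction of a crystalline class in $H^1(\Q_2,\wedge^2T)$.
\begin{enumerate}
\item The image of $\xi$ under any embedding $L\otimes\Q_2\to E$ lies in $D$.
\item The class $\xi$ is not the class of $2$.
\end{enumerate}
\end{proposition}

\subsection{Breuil--Kisin modules}
Let $C^\flat$ be the tilt of $\mathbb C_2$, with ring of integers $\cO$ and Frobenius
$\varphi$. Let $\pi=(2,2^{1/2},2^{1/4},\dots)$ and $\varepsilon=(1,-1,\zeta_4,\dots)$
in $\cO$. We scale the valuation so that $v(\pi)=5$, and then $v(\varepsilon-1)=10$.

Let $G_\infty\subset G$ be the stabiliser of $\pi$. The theory of the field of norms
\cite{Win} identifies $G_\infty$ with $G_F$, where $F=\F_2(\!(\pi)\!)$. Let $F'|F$ be
the extension with $G_{F'}=G_\infty\cap G_E$. The field $E$ is tamely ramified, and the
tower $\Q_2(2^{1/2^n})$ is totally wildly ramified. Hence the inertia group of $F$
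also acts on $R$ through a $5$-cycle, and $v$ is the normalised valuation on $F'$.

Put $\fS=\Z_2[\![\,[\pi]\,]\!]\subset W(\cO)$. We give $\Z_2(1)$ Hodge--Tate weight
$1$. The following is \cite[Proposition 2.1.12]{Kisin} together with
\cite[Theorem 2.1.12]{Bartlett}, applied to the dual lattice and then dualised. Both
references include the prime $2$.

\begin{theorem}[Kisin, Gee--Liu--Savitt, Bartlett]\label{thm:BK}
Let $\Lambda$ be a lattice in a crystalline representation of $G$ with Hodge--Tate
weights in $[0,h]$. View the \'etale $\varphi$-module of $\Lambda|_{G_\infty}$ inside
$(\Lambda\otimes W(C^\flat))^{G_\infty}$. It contains a unique free $\fS$-lattice
$\fM=\fM(\Lambda)$ such that
\[
\fM\subset\fS\,\varphi(\fM)\subset([\pi]-2)^{-h}\fM .
\]
This lattice is functorial in $\Lambda$, and for all $\sigma\in G$ it satisfies
\[
(\sigma-1)\fM\subset[\pi]\,\varphi^{-1}([\varepsilon]-1)\,W(\cO)\,\fM .
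\]
\end{theorem}

By uniqueness, $\fM$ commutes with exterior powers. The reduction $N(\Lambda)=\fM/2\fM$
is an $\F_2[\![\pi]\!]$-lattice in $(\Lambda\otimes F^{\sep})^{G_\infty}$. Write
$N(\Lambda)^\varphi$ for the lattice spanned by $\varphi(N(\Lambda))$. For $h\le2$ the
theorem gives
\begin{equation}\label{eq:BK}
N(\Lambda)\subset N(\Lambda)^\varphi\subset\pi^{-2}N(\Lambda),\qquad
(\sigma-1)N(\Lambda)\subset\pi^2\cO N(\Lambda).
\end{equation}
We recall the basic example $N(\Z_2(r))=\pi^{-r}\F_2[\![\pi]\!]$. From now on
$N=N(\wedge^2T)=\wedge^2N(T)$.

\begin{lemma}\label{lem:poles}
With respect to an $\F_2$-basis of $\wedge^2J[2]$, the elements of $N$ have
coordinates in $F'$ of valuation at least $-8$.
\end{lemma}

\begin{proof}
Let $Y$ be the matrix whose columns express a basis of $J[2]$ in a basis of $N(T)$.
Both bases are fixed by $G_{F'}$, so $Y\in\mathrm{GL}_4(F')$. The inclusion
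$N(T)\subset N(T)^\varphi$ gives $\varphi(Y)=AY$ with $A$ integral. The least valuation
$\mu$ of an entry of $Y$ therefore satisfies $2\mu\ge\mu$, so $Y$ is integral.

Reducing $Y$ gives a homomorphism $J[2]\to\overline\F_2^{\,4}$ which is invariant under
inertia. A $5$-cycle has no nonzero coinvariants on $J[2]$, so this homomorphism is
zero. Thus $\mu\ge1$. Since $\wedge^4T=\Z_2(2)$, we also have $v(\det Y)=v(\pi^2)=10$.

The coordinates of a basis of $N$ are the $2\times2$ minors of $Y^{-1}$. These are the
$2\times2$ minors of $Y$ divided by $\det Y$, so their valuations are at least $2-10$.
\end{proof}

\subsection{Crystalline extensions modulo $2$}
Let
\[
0\to\wedge^2T\to\Lambda\to\Z_2\to0
\]
be a crystalline extension whose class reduces to $\xi$.

\begin{lemma}\label{lem:integral}
There is $e\in N(\Lambda)$ lifting $1$ such that
$N(\Lambda)=N\oplus\F_2[\![\pi]\!]e$ and $\varphi(e)-e\in N$.
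\end{lemma}

\begin{proof}
The image of $N(\Lambda)$ in $N(\Z_2)=\F_2[\![\pi]\!]$ is a nonzero ideal $(\pi^j)$.
The inclusion $N(\Lambda)\subset N(\Lambda)^\varphi$ gives $j\ge2j$, so $j=0$. Hence
$\fM(\Lambda)\to\fS$ is surjective, and by uniqueness its kernel is $\fM(\wedge^2T)$.
So $N(\Lambda)=N\oplus\F_2[\![\pi]\!]e$ for any lift $e$ of $1$.

The element $\varphi(e)-e$ of $N(\Lambda)^\varphi$ maps to zero, so it lies in
$N^\varphi=\varphi(N)+\pi\varphi(N)$. Write it as $\varphi(a_0)+\pi\varphi(a_1)$ with
$a_0,a_1\in N$. After replacing $e$ by $e-a_0$ we have
\[
\varphi(e)-e=a_0+\pi\varphi(a_1).
\]
Choose $\sigma\in G$ with $\sigma(\sqrt2)=-\sqrt2$. Then $\sigma(\pi)/\pi$ is an odd
power of $\varepsilon$, so $\sigma(\pi)-\pi$ is $\pi^3$ times a unit.

Apply $\sigma-1$ to the displayed equation and work modulo $\pi^2\cO N$. By
\eqref{eq:BK}, this submodule contains $(\sigma-1)e$, $(\sigma-1)a_0$ and
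$(\sigma-1)a_1$. It is stable under $\varphi$, because $\pi^4N^\varphi\subset\pi^2N$.
All that remains is
\[
(\sigma(\pi)-\pi)\,\varphi(a_1)\in\pi^2\cO N .
\]
Hence $\pi\varphi(a_1)\in\cO N\cap N[1/\pi]=N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $e_0\in\Lambda/2\Lambda$ lift $1$, so that $\xi$ is represented by the cocycle
$\sigma\mapsto(\sigma-1)e_0$. Put $r=e_0-e\in\wedge^2J[2]\otimes F^{\sep}$. Since
$\varphi$ fixes $e_0$ and $G_\infty$ fixes $e$, Lemma~\ref{lem:integral} gives
\begin{equation}\label{eq:AS}
\varphi(r)-r\in N,\qquad \xi(\sigma)=(\sigma-1)r\quad(\sigma\in G_\infty).
\end{equation}

(1) Let $\eta\in E^\times$ represent the image of $\xi$. Its Kummer character is the
composite of $\xi|_{G_E}$ with a linear form on $\wedge^2J[2]$. By \eqref{eq:AS} and
Lemma~\ref{lem:poles}, its restriction to $G_{F'}$ is the Artin--Schreier character of
an element of valuation at least $-8$. It is therefore trivial on $G_{F'}^9$.

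Suppose that $\eta\notin D$. Multiplying $\eta$ by $2$ or by a square does not change
this restriction. As $v(2)$ is odd, we may thus assume that $v(\eta-1)=1$. The Kummer
character $\chi$ of $\eta$ then has break $2v(2)-1=9$ on $G_E$.

Each step of the tower $E(2^{1/2^n})$ adjoins the square root of an element of odd
valuation, so the successive breaks are $10,20,40,\dots$. Hence the Herbrand function
of the tower,
\[
\psi(t)=\int_0^t(G_E:G_{F'}G_E^s)\,ds,
\]
is the identity on $[0,10]$. In particular $G_E=G_{F'}G_E^t$ for $9<t<10$. By
\cite[Corollaire 3.3.6]{Win} we have $G_{F'}\cap G_E^s=G_{F'}^{\psi(s)}$ for all
$s\ge0$. It follows that $G_E^9=G_{F'}^9\,G_E^t$. The character $\chi$ is trivial on
both factors, which contradicts its having break $9$.

(2) The class of $2$ is nonzero, since $v(2)$ is odd, and it vanishes on $G_\infty$.
So it is enough to show that if $\xi$ vanishes on $G_\infty$ then $\xi=0$.

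In that case we can choose $e_0$ fixed by $G_\infty$, and then $r\in N[1/\pi]$. Suppose
that $r=\pi^{-j}r'$ with $j\ge1$ and $r'\in N\setminus\pi N$. By \eqref{eq:AS},
$\varphi(r')\in\pi^jN\subset\pi N^\varphi$. This is impossible, because $\varphi$ takes
a basis of $N$ to a basis of $N^\varphi$.

So $r\in N$ and $e_0\in N(\Lambda)$. Now \eqref{eq:BK} gives
$\xi(\sigma)\in\pi^2\cO N$ for every $\sigma\in G$. By Lemma~\ref{lem:poles} the
coordinates of $\xi(\sigma)$ have valuation at least $10-8>0$. They lie in $\F_2$, so
they vanish.
\end{proof}

\section{Application to the BMSST curve}

\subsection{The quoted computations}\label{ss:comp}
We use the following results of machine computation.
\begin{itemize}
\item[(C1)] The field $L$ has class number one \cite[\S7.1]{DI}.
\item[(C2)] If \eqref{eq:bound} holds, the points listed in Theorem~\ref{thm:points}
determine equations for Kim's set $X(\Q_2)_2\supset X(\Q)$, by the method of
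\cite{QC2}. Every solution either is a listed point, or has $x$-coordinate congruent
modulo $2^{15}$ to one of $24044$, $22285$, $31171$, $12111$. This is computed in the
online note \cite{BKC} and reported in \cite[\S7.1]{DI}.
\item[(C3)] For each $z\in X(\Q)$ there is a listed point $b$ with
$[z]-[b]\in B\cdot J(\Q)$. Here $B$ is an explicit integer divisible by $2^8\cdot15$
\cite[\S13]{BMSST}.
\end{itemize}

\subsection{An element outside $D$}
Fix distinct roots $\alpha,\beta\in E$, and identify $L$ with the subfield
$\Q(\alpha+\beta,\alpha\beta)$ of $E$. Let $U\subset L^\times\otimes\F_2$ be the group
of classes with even valuation at all odd primes. Put
\[
h_i=\frac{\alpha^{i+1}-\beta^{i+1}}{\alpha-\beta}\in\cO_L[\tfrac12].
\]

\begin{lemma}\label{lem:gamma}
The element
\[
\gamma=\frac{1+h_1-2h_3}{h_1}\cdot\frac{1+2h_2+2h_3}{2h_3}
\]
defines a class in $U$, and $\gamma\notin D$.
\end{lemma}

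\begin{proof}
Subtracting the equations $\alpha^4=1-1/(4\alpha)$ and $\beta^4=1-1/(4\beta)$ gives
$4\alpha\beta h_3=1$. Also $h_3=h_1(\alpha^2+\beta^2)$. So both denominators are units
of $\cO_L[\frac12]$.

Up to a factor $2$, the numerators are $(P(\alpha)-P(\beta))/(\alpha-\beta)$ for
\[
P=2x+2x^2-4x^4\qquad\text{and}\qquad P=2x+4x^3+4x^4 .
\]
The norm to $\Q$ of such a quotient is a ratio of two Vandermonde determinants. It
therefore equals the determinant of $1,P(\alpha),\dots,P(\alpha)^4$ with respect to
$1,\alpha,\dots,\alpha^4$. Using the basis $1,2\alpha,2\alpha^2,4\alpha^3,4\alpha^4$
changes this only by a power of $2$. In that basis, and omitting the coefficient of
$1$, the powers $P(\alpha),\dots,P(\alpha)^4$ are the rows of
\[
\begin{pmatrix}1&1&0&-1\\-6&-6&1&5\\41&38&-11&-28\\-278&-228&95&152\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}1&0&1&1\\6&6&7&8\\56&62&54&54\\478&576&400&396\end{pmatrix}
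\]
respectively. Up to sign, the determinants are $7$ and $2^2\cdot7\cdot11^2$. So
$\gamma$ generates an integral ideal of $\cO_L[\frac12]$ of norm $7^2\cdot11^2$.

The polynomial $f$ is separable modulo $7$ and modulo $11$. Its roots in $\F_7$ are
$-2,-3$, and its roots in $\F_{11}$ are $2,4$. In both cases Frobenius is thus a
$3$-cycle, whose orbits on $R^{(2)}$ have lengths $1,3,3,3$. These are the degrees of
the primes of $L$ above $7$ and above $11$. Hence the ideal of $\gamma$ is
$\mathfrak q_7^2\mathfrak q_{11}^2$, where $\mathfrak q_7$ and $\mathfrak q_{11}$ are
the primes of degree one. This shows that $\gamma\in U$.

In $E$ we have $v(h_i)=-2i$ for $i\le3$, because $\beta/\alpha$ reduces to a primitive
fifth root of unity. Therefore
\[
\gamma\equiv\Bigl(1-\frac{2h_3}{h_1}\Bigr)\Bigl(1+\frac1{2h_3}\Bigr)
\equiv1+2(\alpha^2+\beta^2)+2\alpha\beta=1+2h_2\pmod{\fm^2},
\]
and $v(2h_2)=1$. On the other hand, every unit in $D$ is congruent modulo $\fm^2$ to a
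root of unity of odd order. So $\gamma\notin D$.
\end{proof}

\subsection{The rank of the Selmer group}

\begin{proof}[Proof of \eqref{eq:bound}]
The polynomial $f$ has three real roots, so $L$ has four real and three complex
places. It has one prime above $2$. By (C1) and the unit theorem,
$U=\cO_L[\frac12]^\times\otimes\F_2$ has dimension $8$. Let $U_0\subset U$ be the
subspace of classes lying in $D$. By Lemma~\ref{lem:gamma}, $\dim U_0\le7$.

By Lemma~\ref{lem:away} and Proposition~\ref{prop:local}(1), $U_0$ contains
$\overline H$. It also contains $2$ and the three elements
\[
\theta_n=(n-\alpha)(n-\beta),\qquad n=0,1,-1 .
\]
Indeed, these are units of $\cO_L[\frac12]$ because $f(n)=\frac14$. They lie in $D$
because $\theta_n/\alpha\beta$ and $16(\alpha\beta)^5=(1-4\alpha)(1-4\beta)$ both lie
in $1+\fm^2$.

We claim that $2,\theta_0,\theta_1,\theta_{-1}$ are independent modulo $\overline H$.
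The map $\Nm$ kills $\overline H$ and $2$, and it sends $\theta_n$ to
$(n-\alpha)^3f(n)$, which is $n-\alpha$ modulo squares. Consider the Legendre symbols
at the two primes of degree one above $7$, and the sign at the real root in
$(0,\frac12)$:
\[
\begin{array}{l|ccc}
 & -\alpha & 1-\alpha & -1-\alpha\\ \hline
\alpha\equiv-2 \bmod 7 & + & - & +\\
\alpha\equiv-3 \bmod 7 & - & + & +\\
0<\alpha<\frac12 & - & + & -
\end{array}
\]
The columns are independent, so no relation involves a $\theta_n$. By
Proposition~\ref{prop:local}(2), $2\notin\overline H$. This proves the claim, and so
$\dim\overline H\le7-4=3$.

Finally, $\wedge^2T$ has no nonzero Galois invariants, as it has weight $-2$. The sum
of all ten pairs is a nonzero invariant of $\wedge^2J[2]$. Its coboundary is an element
of order $2$ in $H$. Hence the rank of $H$ is at most $\dim\overline H-1\le2$.
\end{proof}

\subsection{The rational points}

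\begin{proof}[Proof of Theorem~\ref{thm:points}]
We conclude as in \cite{DI}. Suppose that $z\in X(\Q)$ is not a listed point. By
\eqref{eq:bound} and (C2), $x(z)$ is congruent modulo $2^7$ to $108$, $13$, $67$ or
$79$.

We have $\#X(\F_2)=5$ and $\#X(\F_4)=9$, so $\#J(\F_2)=15$. Hence $2^8\cdot15$ kills
$J(\Z/2^7\Z)$. The Abel--Jacobi map of the smooth model over $\Z_2$ is a closed
immersion, so (C3) shows that $z$ is congruent modulo $2^7$ to a listed point. Thus
$x(z)$ is congruent to $0$, $\pm1$, $2$, $3$ or $30$, which is a contradiction.
\end{proof}

\end{document}
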